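\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Determining a reaction-diffusion system from one species]
{Determining a reaction-diffusion system from boundary measurements of a single species}
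\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a reaction-diffusion system in which only one species can be fed and observed at the boundary. The number of the other species, their space and time dependent diffusivities, the initial state and the reaction law are all unknown, and the reaction law is merely smooth. We prove that, in a simple geometry and among systems satisfying an explicit rank condition, the scalar Dirichlet-to-Neumann map of the most mobile species determines the whole system up to a natural gauge, on the set of states reached in the experiment. The rank condition is generic. It holds for Lotka--Volterra systems of any size and for the Brusselator, Gray--Scott and Gierer--Meinhardt models. The result is a nonlinear phenomenon, and it is false for linear systems.

For Lotka--Volterra and autocatalytic kinetics the gauge breaks, up to the choice of units. When all species are measured, we determine every smooth reaction law up to gauge, for arbitrary constant diffusivities.
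\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A reaction-diffusion process usually involves several species, and an experiment rarely has access to all of them. This article is about the following question: ``If a single species is fed through the boundary and only its flux is recorded, what can be learned about the other species and about the law by which they react?''

To state the question precisely, fix $T>0$ and a bounded connected domain $\Omega\subset\R^n$, $n\geq2$, with smooth boundary and outer unit normal $\nu$. Put
\[
Q:=(0,T)\times\Omega,\qquad \Sigma:=(0,T)\times\pd\Omega .
\]
Let $a\in C^\infty(\overline Q;\R^{n\times n})$ be symmetric and positive definite. We write
\[
\langle\xi,\eta\rangle_a=a\xi\cdot\eta,\qquad \cA u=-\operatorname{div}(a\nabla u),\qquad \pd_{\nu(a)}u=\langle\nabla u,\nu\rangle_a .
\]
Given positive functions $\rho_0,\dots,\rho_N\in C^\infty(\overline Q)$ and a reaction law $b=(b_0,\dots,b_N)\in C^\infty(\overline Q\times\R^{N+1};\R^{N+1})$, we consider the system
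\begin{equation}\label{sys}
\begin{cases}
\rho_i\pd_tu_i+\cA u_i+b_i(t,x,u)=0&\text{in }Q,\quad 0\leq i\leq N,\\
u_0=f,\quad \pd_{\nu(a)}u_k=0&\text{on }\Sigma,\quad 1\leq k\leq N,\\
u(0,\cdot)=u^{\rm in}&\text{in }\Omega .
\end{cases}
\end{equation}
The diffusivity of the species $u_i$ is $a/\rho_i$. We call $u_0$ the \emph{measured} species. The species $u_1,\dots,u_N$ are \emph{hidden}: they do not cross the boundary and they are never observed. The data is the scalar Dirichlet-to-Neumann map (DN map)
\[
\cN:f\mapsto\pd_{\nu(a)}u_0|_\Sigma .
\]
The coefficients $a$ and $\rho_0$ are known, and the initial state $u^{\rm in}$ is not.
\begin{itemize}
\item \textbf{Inverse problem (IP):} Does $\cN$ determine the number $N$, the functions $\rho_1,\dots,\rho_N$ and the reaction law $b$?
\end{itemize}

Systems of the form \eqref{sys} model chemical reactions, morphogenesis and interacting populations \cite{Mu}. Unequal diffusivities are essential in these models, since they drive Turing's instability \cite{Tu}. Problem (IP) asks whether one can identify the intermediates of a reaction by dosing one reagent, or an ecosystem by monitoring one species at the edge of its habitat.

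For a single equation, the recovery of a semilinear term goes back to Isakov \cite{Is} and was developed in \cite{CK,KU}. Kian, Liimatainen and Lin \cite{KLL} removed the assumption that some solution is known. They determined, up to a gauge, terms which are analytic in the unknown, and they found classes for which the gauge breaks. Their work is the starting point of ours. For elliptic equations, a local result without analyticity is proved in \cite{JNS}. Among recent results for linear scalar equations we mention \cite{Bu} on parabolic partial data, and the preprints \cite{OAI,CJLT}, which remove the geometric assumptions from the elliptic problem.

Much less is known for systems. Works based on boundary maps, such as \cite{LL,BK}, have access to every component. Works that use one component, such as \cite{CGR,BCGY,RC,LYC}, concern a given system of two equations in which a few coefficients or a source are unknown, and they rely on interior or pointwise observations. We know of no result that recovers a general reaction law, or the number and diffusivities of unobserved species, from boundary data.

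There is an obstruction to (IP), which comes from shifting the species and changing the units of the hidden ones. Let $c$ be a smooth invertible diagonal matrix on $(0,T)$ and let $\varphi\in C^\infty((0,T)\times\overline\Omega;\R^{N+1})$, with
\begin{equation}\label{gauge1}
c=\operatorname{diag}(1,c_1(t),\dots,c_N(t)),\qquad \varphi_0=0\ \text{ and }\ \pd_{\nu(a)}\varphi=0\ \text{ on }\Sigma .
\end{equation}
With $\rho=\operatorname{diag}(\rho_0,\dots,\rho_N)$, define
\begin{equation}\label{gauge2}
(S_{c,\varphi}\tilde b)(t,x,\mu)=c^{-1}\big(\tilde b(t,x,c\mu+\varphi)+\rho\,c'\mu+\rho\,\pd_t\varphi+\cA\varphi\big).
\end{equation}
Then $u$ solves the equations with the law $S_{c,\varphi}\tilde b$ exactly when $cu+\varphi$ solves them with the law $\tilde b$, and the two solutions give the same measurements. For $N=0$ this is the gauge of \cite{KLL}.

\begin{definition}[Gauge class]
Two reaction laws $b,\tilde b$ are in the same gauge class on a set $\cR\subset Q\times\R^{N+1}$ if $b=S_{c,\varphi}\tilde b$ on $\cR$ for some $c,\varphi$ satisfying \eqref{gauge1}.
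\end{definition}

For linear systems the gauge is not the only obstruction.

\begin{example}\label{ex}
Let $N=2$, $\cA=-\Delta$, $u^{\rm in}=0$, and $b(\mu)=q\mu$, where $\rho$ and the matrix $q$ are constant. Let $\hat\rho,\hat q$ be the hidden blocks of $\rho,q$. Solve the hidden equations for $u_1,u_2$ in terms of $u_0$ and insert the result in the first equation. On a Neumann eigenfunction with eigenvalue $\lambda$, this produces a convolution in time whose kernel has the Laplace transform
\[
-(q_{01},q_{02})\,(z\hat\rho+\lambda+\hat q)^{-1}(q_{10},q_{20})^T .
\]
This scalar does not change when $q$ is transposed. Hence $q$ and $q^T$ have the same DN map. The product $q_{01}q_{12}q_{20}$ is a gauge invariant, so the two laws are in different gauge classes as soon as $q_{01}q_{12}q_{20}\neq q_{10}q_{21}q_{02}$.
\end{example}

Following \cite{KLL}, we therefore split (IP) in two.
\begin{itemize}
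\item \textbf{Inverse problem (IP1):} For which systems does $\cN$ determine $N$, $\rho$ and the gauge class of $b$?
\item \textbf{Inverse problem (IP2):} For which classes of reaction laws does the gauge break?
\end{itemize}
We show that nonlinear interaction removes the ambiguity of Example \ref{ex}, so that (IP1) has a positive answer for a generic reaction law. We then answer (IP2) for two standard families of kinetics.

\section{Main results}

\subsection{Preliminary properties}

Indices $i,j,l$ run over $0,\dots,N$, and the index $k$ runs over the hidden species $1,\dots,N$. We write $\pd_j=\pd/\pd\mu_j$, and $\nabla$ acts in $x$. We compare \eqref{sys} with a second system, whose quantities carry a tilde. The two systems share $a$ and $\rho_0$.

Fix $\alpha\in(0,1)$. Let $\mathcal K$ be the space of functions in $C^\infty(\overline\Sigma)$ that vanish near $t=0$, with the norm of $C^{1+\frac\alpha2,2+\alpha}(\overline\Sigma)$. We assume that for some input $f_0$ both systems have a solution in $C^\infty(\overline Q)$. We let $\cU$ be any nonempty connected open subset of $f_0+\mathcal K$ on which both systems have smooth solutions, denoted by $u^f$ and $\tilde u^f$. By Proposition \ref{p:forward}, a small ball centered at $f_0$ is such a set. The \emph{reachable set} is
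\[
\cR:=\{(t,x,u^f(t,x)):\ f\in\cU,\ (t,x)\in Q\}.
\]
The values of $b$ outside $\cR$ have no effect on the data, so at best $b$ is determined on $\cR$ and, by continuity, on its closure.

\subsection{Resolution of (IP1)}

Our geometric assumption is that of \cite{KLL}, and it concerns only the measured species.

\begin{assumption}\label{as}
The coefficients $a$ and $\rho_0$ extend smoothly to $[0,T]\times\overline\Omega_1$, where $\overline\Omega\subset\Omega_1$, and $(\overline\Omega_1,g(t))$ is a simple manifold for all $t\in[0,T]$, where $g(t)=\rho_0a^{-1}$. Moreover, the diffusivities are distinct and the measured species is the most mobile one:
\[
\rho_0<\rho_1<\dots<\rho_N,\qquad \rho_0<\tilde\rho_1<\dots<\tilde\rho_{\tilde N}\qquad\text{on }\overline Q .
\]
\end{assumption}

The condition on the reaction law is expressed through two vector fields in the variable $\mu$, which depend on $(t,x)$ as parameters:
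\[
X=\pd_0,\qquad Y=\sum_{k=1}^N\frac{\pd_0b_k}{\rho_k-\rho_0}\,\pd_k .
\]
A \emph{word} is a composition $Z=Z_1\cdots Z_m$, with $m\geq1$, in which each factor is $X$ or $Y$.

\begin{definition}\label{d:nondeg}
The system \eqref{sys} is nondegenerate at $(t,x,\mu)$ if the following hold at that point.
\begin{itemize}
\item[(O)] The gradients $\nabla_\mu(Zb_0)$, where $Z$ runs over all words, span $\R^{N+1}$.
\item[(C)] For each $k\geq1$ there is a word $Z$ with $Z(\pd_0b_k)\neq0$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{Thm}\label{t1}
Let Assumption \ref{as} hold, let $N\geq1$, and let \eqref{sys} be nondegenerate at every point of $\cR$. Suppose that
\begin{equation}\label{data}
\cN(f)=\tilde{\cN}(f),\qquad f\in\cU .
\end{equation}
Then $\tilde N\geq N$, with equality if the second system is also nondegenerate on its reachable set. If $\tilde N=N$, then $\tilde\rho=\rho$ and there exist $c,\varphi$ satisfying \eqref{gauge1} such that
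\begin{equation}\label{concl}
\tilde u^f=c\,u^f+\varphi\ \text{ in }Q\ \text{ for all }f\in\cU,\qquad b=S_{c,\varphi}\tilde b\ \text{ on }\cR .
\end{equation}
The interior of $\cR$ is dense in $\cR$. In particular, if $b$ and $\tilde b$ are analytic in $\mu$, then $b=S_{c,\varphi}\tilde b$ on $Q\times\R^{N+1}$.
\end{Thm}

When $\tilde N=N$, nothing is required of $\tilde b$. The case $\tilde N>N$ cannot be excluded without a condition on $\tilde b$, since one can always add a species that affects no other.

We next describe the scope of Definition \ref{d:nondeg}. Consider the \emph{Lotka--Volterra} kinetics with sources,
\begin{equation}\label{LV}
b_i=\mu_i\Big(r_i+\sum_{j=0}^NK_{ij}\mu_j\Big)-F_i,\qquad 0\leq i\leq N,
\end{equation}
and the \emph{autocatalytic} kinetics
\begin{equation}\label{auto}
b_0=K_0\mu_0\mu_1^2+r_0\mu_0+r\mu_1-F_0,\qquad b_1=-K_1\mu_0\mu_1^2+r_1\mu_1-F_1 ,
\end{equation}
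with coefficients in $C^\infty(\overline Q)$. The family \eqref{auto} contains the Brusselator, Gray--Scott and Schnakenberg models.

\begin{prop}\label{p:generic}
\begin{itemize}
\item[(i)] For each compact subset of $\overline Q\times\R^{N+1}$, the laws $b$ that are nondegenerate on it form an open dense set in the $C^\infty$ topology.
\item[(ii)] The law \eqref{LV} is nondegenerate where $\mu_1\cdots\mu_N\neq0$, provided that $K_{00},\dots,K_{0N}$ are nonzero and the numbers $K_{k0}/(\rho_k-\rho_0)$ are nonzero and distinct.
\item[(iii)] The law \eqref{auto} is nondegenerate where $\mu_1\neq0$, provided that $K_0K_1\neq0$. Under the same proviso, the Gierer--Meinhardt law $b_0=r_0\mu_0-K_0\mu_1^2$, $b_1=r_1\mu_1-K_1\mu_1^2/\mu_0$ is nondegenerate where $\mu_0,\mu_1>0$.
\end{itemize}
\end{prop}

Our second result concerns the case in which every species is fed and observed. We replace the boundary conditions in \eqref{sys} by $u=f$ on $\Sigma$, with $f$ valued in $\R^{N+1}$, and define $\cU$ and $\cR$ as before. No condition on $b$ and no ordering of the diffusivities is then needed.

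\begin{Thm}\label{t2}
Let $\cA=-\Delta$, and let $\rho_i=\tilde\rho_i$, $0\leq i\leq N=\tilde N$, be arbitrary positive constants. Suppose that $\pd_\nu u^f=\pd_\nu\tilde u^f$ on $\Sigma$ for all $f\in\cU$. Then $\cR$ is open, and there is $\varphi\in C^\infty(\overline Q;\R^{N+1})$ with $\varphi=\pd_\nu\varphi=0$ on $\Sigma$ such that \eqref{concl} holds with $c=\mathrm{Id}$.
\end{Thm}

\subsection{Breaking the gauge in the sense of (IP2)}

For the kinetics above, only the choice of units for the hidden species survives.

\begin{corollary}\label{c1}
Let Assumption \ref{as} and \eqref{data} hold. Let both laws be of the form \eqref{LV}, or both of the form \eqref{auto}. Assume that both systems satisfy the provisos of Proposition \ref{p:generic} in $Q$, and that their hidden species have nonnegative sources $F_k$ and positive initial values on $\overline\Omega$. Then $\tilde N=N$, $\tilde\rho=\rho$, and \eqref{concl} holds with $\varphi=0$.

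Suppose in addition that there is one point $x_*\in\Omega$ at which, for all $t$, we have $K_{0k}=\tilde K_{0k}$ for all $k\geq1$ in case \eqref{LV}, or $K_0=\tilde K_0$ in case \eqref{auto}. Then $b=\tilde b$ and $u^{\rm in}=\tilde u^{\rm in}$.
\end{corollary}

Thus one species, observed at the boundary, determines the growth rates, the sources, the initial densities and the whole interaction matrix, including the interactions among the hidden species.

\subsection{Comments about our results}

To our knowledge, Theorem \ref{t1} is the first result that recovers an unobserved part of a reaction-diffusion system, with its size and its nonlinear law, from boundary data. By Example \ref{ex}, it cannot be reduced to a uniqueness theorem for the linearized system.

The proof has two ingredients. The first turns boundary data into interior data. Real exponential solutions, of the kind used in \cite{CK,Fe,KLL}, travel with the measured species and carry a small component in the hidden ones. Their first two terms point along $X$ and $Y$, and we deduce that each function $Zb_0$ can be read off along every solution. Condition (O) then lets us read off the state. It is the observability rank condition of Hermann and Krener \cite{HK} for the fields $X,Y$, and Theorem \ref{t1} may be compared with Sussmann's uniqueness theorem for minimal realizations of ordinary control systems \cite{Su}.

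The second ingredient shows that one boundary input steers the second order jets of all species. We use the second linearization, in the spirit of \cite{KLU,FO,LLLS}. If the jets were constrained, a certain bilinear form would have finite rank. However, the interaction of two exponential solutions has a pole for each hidden diffusivity, and such a pole forces infinite rank. That nonlinearity can create controllability is known from other settings, see for example \cite{CoGR}.

Theorem \ref{t2} needs different solutions, because a real exponential adapted to a slow species is overwhelmed by the response of a faster one. We use complex exponentials as in \cite{SU}, constructed from a Carleman estimate as in \cite{BU}. A weight in time makes them compatible with the initial condition. It plays the role of the weight in \cite{FI}. Integration along a path of inputs, which ends both proofs, is used as in \cite{KU}.

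Theorem \ref{t1} does not settle (IP1) in all cases. We do not treat a measured species that is slower than a hidden one, nor data on a part of the boundary. Condition (C) requires each hidden species to feel the measured one directly and nonlinearly. It excludes long reaction chains, and also the FitzHugh--Nagumo model, whose hidden equation is linear.

\subsection{Outline of the paper}

Section \ref{s:forward} treats the forward problem and its linearizations. In Section \ref{s:t1} we derive Theorem \ref{t1} from two propositions, which are proved in Section \ref{s:go}. Theorem \ref{t2} is proved in Section \ref{s:t2}, and Proposition \ref{p:generic} and Corollary \ref{c1} in Section \ref{s:break}. Appendix \ref{s:app} contains the proof of the Carleman estimate.

\section{The forward problem and its linearizations}\label{s:forward}

\begin{prop}\label{p:forward}
Suppose that \eqref{sys} has a solution in $C^\infty(\overline Q)$ for $f=f_0$. Then the set of $f\in f_0+\mathcal K$ for which it has a smooth solution is open. The solution $u^f$ is unique, and the map $f\mapsto u^f\in C^{1+\frac\alpha2,2+\alpha}(\overline Q)$ is $C^\infty$. The same holds with Dirichlet conditions for all species.
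\end{prop}

\begin{proof}
Uniqueness follows from the energy estimate. The linearized system is diagonal except for terms of order zero. On the H\"older spaces of solutions and data with vanishing initial values, its diagonal part is an isomorphism by \cite[Chapter IV, Theorems 5.2 and 5.3]{LSU}. The coupling is a compact perturbation, and the kernel is trivial by the energy estimate. Hence the implicit function theorem applies, as in \cite[Proposition 3.1]{KLL}. Since $u^f=u^{f_0}$ for small $t$, Schauder estimates show that $u^f\in C^\infty(\overline Q)$.
\end{proof}

Fix $f\in\cU$ and put $q_{ij}=\pd_jb_i(t,x,u^f)$. For $h\in\mathcal K$, the derivative $v=D_fu^f[h]$ vanishes near $t=0$ and solves
\begin{equation}\label{lin1}
\rho\,\pd_tv+\cA v+qv=0\ \text{ in }Q,\qquad v_0=h,\quad \pd_{\nu(a)}v_k=0\ \text{ on }\Sigma .
\end{equation}
Let $v'$ correspond to another $h'\in\mathcal K$. Then $w=D_f^2u^f[h,h']$ vanishes near $t=0$ and solves
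\begin{equation}\label{lin2}
\rho\,\pd_tw+\cA w+qw=-\sum_{j,l}\pd_j\pd_lb\;v_jv'_l,\qquad w_0=\pd_{\nu(a)}w_k=0\ \text{ on }\Sigma .
\end{equation}
Here and below, functions of $(t,x,\mu)$ are evaluated at $\mu=u^f(t,x)$, or at $\tilde u^f(t,x)$ for the second system, when no argument is shown. Differentiating \eqref{data}, we see that $v_0$ and $\tilde v_0$ have the same Cauchy data on $\Sigma$.

\section{Proof of Theorem \ref{t1}}\label{s:t1}

Put $\cM=\cU\times Q$. The following two propositions, in which Assumption \ref{as} is in force, are proved in Section \ref{s:go}.

\begin{prop}\label{p:obs}
Suppose that \eqref{data} holds.
\begin{itemize}
\item[(i)] We have $Xb_0=\tilde X\tilde b_0$ and $Yb_0=\tilde Y\tilde b_0$ at every point of $\cM$.
\item[(ii)] Fix $(t,x)\in Q$ and an open set $\mathcal V\subset\cU$. Suppose that smooth functions $F,\tilde F$ satisfy
\[
F(u^f(t,x))=\tilde F(\tilde u^f(t,x)),\qquad f\in\mathcal V .
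\]
Then the same identity holds for the pairs $(XF,\tilde X\tilde F)$ and $(YF,\tilde Y\tilde F)$.
\end{itemize}
\end{prop}

We may take the two systems to be equal and $\tilde F$ to be constant. This gives the following consequence, for which \eqref{data} is not needed:
\begin{equation}\label{const}
\begin{gathered}
\text{if $F(u^f(t,x))$ is independent of $f\in\mathcal V$,}\\
\text{then $(ZF)(u^f(t,x))=0$ for all $f\in\mathcal V$ and all words $Z$.}
\end{gathered}
\end{equation}

\begin{prop}\label{p:jets}
Suppose that {\rm(C)} holds on $\cR$. Then there is an open dense set $\cM_*\subset\cM$ such that, for $(f,t,x)\in\cM_*$, the linear map $\mathcal K\ni h\mapsto(v,\nabla v,\nabla^2v)(t,x)$ is onto the space of second order jets in $x$ of $\R^{N+1}$-valued functions.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
The image of $\cM_*$ under $(f,t,x)\mapsto(t,x,u^f(t,x))$ is open by the implicit function theorem, and it is dense in $\cR$. This proves the assertion about the interior of $\cR$.

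\smallskip
\textbf{Step 1. The states are functions of each other.}
By Proposition \ref{p:obs} and induction, $Zb_0=\tilde Z\tilde b_0$ on $\cM$ for every word $Z$. Fix a point of $\cM$. By (O), there are $N+1$ functions of the form $Zb_0$ that are local coordinates in $\mu$ near the corresponding point of $\cR$. Inverting them, we obtain a smooth map $\Theta$ such that
\begin{equation}\label{Theta}
u^f(t,x)=\Theta(t,x,\tilde u^f(t,x))
\end{equation}
near the given point of $\cM$. Differentiation in $f$ gives
\begin{equation}\label{vE}
v=E\tilde v,\qquad E(f,t,x):=(D_\mu\Theta)(t,x,\tilde u^f(t,x)).
\end{equation}
On $\cM_*$ the vector $v(t,x)$ takes all values in $\R^{N+1}$, so $E$ is onto there. Hence $\tilde N\geq N$. If the second system is nondegenerate, then $N\geq\tilde N$ by symmetry.

From now on let $\tilde N=N$. On $\cM_*$ the matrix $E$ is invertible and $\tilde v(t,x)$ takes all values, so $E$ is determined by the relation $v=E\tilde v$. Since $\cM_*$ is dense, the local definitions of $E$ agree. Thus $E$ is a $C^1$ function on all of $\cM$, and it is smooth in $(t,x)$.

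\smallskip
\textbf{Step 2. The relation is diagonal and affine.}
Near a point of $\cM_*$ we can invert \eqref{Theta} and write $\tilde u^f=\Psi(t,x,u^f)$. We insert this in the $i$-th equation of the second system and eliminate $\pd_tu^f$ by \eqref{sys}. With $u=u^f$, the result is
\begin{multline*}
\sum_j\Big(1-\frac{\tilde\rho_i}{\rho_j}\Big)\pd_j\Psi_i\,\cA u_j-\sum_{j,l}\pd_j\pd_l\Psi_i\,\langle\nabla u_j,\nabla u_l\rangle_a\\
-2\sum_j\langle\nabla_x\pd_j\Psi_i,\nabla u_j\rangle_a+R_i(t,x,u)=0,
\end{multline*}
where $R_i$ does not involve derivatives of $u$. For fixed $(t,x)$, the jets $(u^f,\nabla u^f,\nabla^2u^f)(t,x)$ fill an open set as $f$ varies, by Proposition \ref{p:jets}. The left side is a polynomial in the independent variables $\nabla u_j$ and $\cA u_j$, so its coefficients vanish:
\[
(\rho_j-\tilde\rho_i)\,\pd_j\Psi_i=0,\qquad \pd_j\pd_l\Psi_i=0,\qquad \nabla_x\pd_j\Psi_i=0 .
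\]
Since $D_\mu\Psi=E^{-1}$ is invertible, the first identity shows that $(\tilde\rho_i)$ is a permutation of $(\rho_i)$. Both lists are strictly increasing, so $\tilde\rho=\rho$ and $E$ is diagonal. The other two identities give $D_fE=0$ and $\nabla E=0$. All of this extends from $\cM_*$ to $\cM$ by continuity. As $\cU$ and $\Omega$ are connected,
\[
E=\operatorname{diag}(E_0(t),\dots,E_N(t)).
\]

\smallskip
\textbf{Step 3. The gauge.}
On $\Sigma$ we have $v_0=\tilde v_0=h$, so $E_0=1$. Suppose that $E_k(t)=0$ for some $k\geq1$ and some $t\in(0,T)$. By \eqref{vE}, $u_k^f(t,x)$ is then independent of $f$ for all $x\in\Omega$. Applying \eqref{const} to $F=\mu_k$ and $Z=Y$ gives $\pd_0b_k=0$ at $(t,x,u^f(t,x))$ for all $f$. Applying \eqref{const} to $F=\pd_0b_k$ now contradicts (C).

We may therefore put $c=E^{-1}$. By \eqref{vE}, the function $\varphi=\tilde u^f-cu^f$ does not depend on $f\in\cU$. The boundary conditions and \eqref{data} give \eqref{gauge1}. Inserting $\tilde u^f=cu^f+\varphi$ in the second system gives $b=S_{c,\varphi}\tilde b$ on $\cR$. Finally, the interior of $\cR$ projects onto a dense subset of $Q$, which gives the assertion for analytic laws.
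\end{proof}

\section{Proof of Propositions \ref{p:obs} and \ref{p:jets}}\label{s:go}

\subsection{Estimates for the conjugated operators}

Let $\sigma>0$, $\phi\in C^\infty(\overline Q)$ and $\Phi=\lambda^2\sigma t+\lambda\phi$, where $\lambda$ is a large parameter. Then
\[
P_i:=e^{-\Phi}(\rho_i\pd_t+\cA)e^{\Phi}=\lambda^2p_i+\lambda T_i+\rho_i\pd_t+\cA,
\]
where
\[
p_i=\sigma\rho_i-|\nabla\phi|_a^2,\qquad T_iU=-2\langle\nabla\phi,\nabla U\rangle_a+(\rho_i\pd_t\phi+\cA\phi)U .
\]
In this section $\norm{\cdot}$ is the norm of $L^\infty(Q)$, and a superscript $t$ denotes the formal transpose.

\begin{lem}\label{l:max}
Let $U\in C^\infty(\overline Q)$ vanish near $t=0$, and let $\lambda$ be large.
\begin{itemize}
\item[(i)] If $p_i>0$ on $\overline Q$, and either $U=0$ or $\pd_{\nu(a)}(e^\Phi U)=0$ on $\Sigma$, then $\norm U\leq C\lambda^{-2}\norm{P_iU}$.
\item[(ii)] If $p_0=0$ in $Q$ and $U=0$ on $\Sigma$, then $\norm U\leq C\lambda^{-1}\norm{P_0U}$. The same holds for $P_0^t$ if $U$ vanishes near $t=T$ instead.
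\item[(iii)] Let $p_i>0$ in an open set $O\subset Q$. Suppose that $\norm{U_\lambda}\leq C\lambda^M$ and that $\lambda^{-2}P_iU_\lambda\to F\in C^\infty(O)$ locally uniformly in $O$. Then $U_\lambda\to F/p_i$ locally uniformly in $O$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\delta\in C^\infty(\overline\Omega)$ be positive in $\Omega$, with $\delta=0$ and $\nabla\delta=-\nu$ on $\pd\Omega$. At a point of $\overline\Sigma$, let $\vartheta_*$ be the minimum point of $\vartheta\mapsto|\nabla\phi+\vartheta\nu|_a^2$. Choose a smooth $\vartheta>0$ on $\overline Q$ which is slightly larger than $\max(\vartheta_*,0)$ on $\overline\Sigma$. Then
\[
|\nabla(\phi-\vartheta\delta)|_a^2<\sigma\rho_i,\qquad \pd_{\nu(a)}(\phi-\vartheta\delta)>0\qquad\text{on }\overline\Sigma .
\]
Put $m=1+\Lambda e^{-\lambda\vartheta\delta}$. For a large fixed $\Lambda$ we have $\pd_{\nu(a)}(e^\Phi m)\geq0$ on $\Sigma$. The function $P_ie^{-\lambda\vartheta\delta}$ is nonnegative in a fixed collar of $\Sigma$ and exponentially small elsewhere. Hence $P_im\geq C^{-1}\lambda^2$. The maximum principle, applied to $e^\Phi(C\lambda^{-2}\norm{P_iU}m\pm U)$, gives the estimate.

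(ii) We have $T_0e^{-\Lambda\phi}=(2\Lambda\sigma\rho_0+\rho_0\pd_t\phi+\cA\phi)e^{-\Lambda\phi}$. Thus $P_0e^{-\Lambda\phi}\geq C^{-1}\lambda$ for a large fixed $\Lambda$, and we use this function as a barrier. For $P_0^t$ we use $e^{\Lambda\phi}$.

(iii) Let $B\Subset O$ be a ball in the variable $z=(t,x)$, with center $z_0$ and radius $r$. The function $U_\lambda'=U_\lambda-F/p_i$ satisfies $\lambda^{-2}P_iU'_\lambda\to0$ uniformly in $B$. For a small fixed $\eta>0$ we have $P_ie^{\lambda\eta|z-z_0|^2}\geq0$ in $B$, and also $P_i1\geq C^{-1}\lambda^2$. The maximum principle gives
\[
|U'_\lambda|\leq o(1)+C(1+\lambda^M)e^{\lambda\eta(|z-z_0|^2-r^2)}\quad\text{in }B.\qedhere
\]
\end{proof}

\subsection{Construction of geometric optics solutions}

Fix $y\in\pd\Omega_1$ and let $\psi=\pm\operatorname{dist}_{g(t)}(y,\cdot)$. By simplicity, $\psi$ is smooth on $\overline Q$ and $|\nabla\psi|_a^2=\rho_0$. At a given point of $Q$, every vector $\xi$ with $|\xi|_a^2=\rho_0$ is equal to $\nabla\psi$ for some $y$, which depends continuously on $\xi$. We take $\Phi=\tau^2t+\tau\psi$, so that
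\[
p_0=0,\qquad p_k=\rho_k-\rho_0>0 .
\]
The equations $T_0A=0$ and $T_0^tA^*=0$ are linear ordinary differential equations along the geodesics from $y$. They have smooth positive solutions on $\overline Q$, and these may be multiplied by any smooth function that is constant along the geodesics. By an \emph{amplitude} we mean such a solution that vanishes near $t=0$ and $t=T$.

\begin{lem}\label{l:go}
Let $A$ be an amplitude, and let $v=e^\Phi V$ solve \eqref{lin1} with $h=e^\Phi A|_\Sigma$. As $\tau\to\infty$,
\[
\norm{V_0-A}=O(\tau^{-1}),\qquad \norm{V_k}=O(\tau^{-2}),\qquad \tau^2V_k\to-\frac{q_{k0}}{\rho_k-\rho_0}A,
\]
and the convergence is locally uniform in $Q$.
\end{lem}

\begin{proof}
We have
\[
P_0(V_0-A)=-(\rho_0\pd_t+\cA)A-\sum_jq_{0j}V_j,\qquad P_kV_k=-\sum_jq_{kj}V_j .
\]
Lemma \ref{l:max} gives $\norm{V_0-A}\leq C\tau^{-1}(1+\norm V)$ and $\norm{V_k}\leq C\tau^{-2}\norm V$. Hence $V$ is bounded and the two estimates follow. The limit is given by Lemma \ref{l:max}(iii).
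\end{proof}

In the same way, given an amplitude $A^*$ for $T_0^t$, the scalar equation
\[
-\pd_t(\rho_0v^*)+\cA v^*+q_{00}v^*=0
\]
has a solution $v^*=e^{-\Phi}(A^*+O(\tau^{-1}))$ that vanishes near $t=T$.

We also need the following fact, which is used in \cite{Fe,KLL} as well: if $H\in C(\overline Q)$, then
\begin{equation}\label{dense}
\int_QHAA^*\,dx\,dt=0\ \text{ for all }y,A,A^*\quad\Longrightarrow\quad H=0 .
\end{equation}
Indeed, the transport equations give $\operatorname{div}(AA^*a\nabla\psi)=0$. In polar normal coordinates $(r,\theta)$ centered at $y$, this means that $AA^*\rho_0\,dx=m(t,\theta)\,dr\,d\theta$. Here $m$ can be any smooth function with compact support in time. Hence, for each $t$, the extension of $H/\rho_0$ by zero integrates to zero against all measures $m(\theta)\,dr\,d\theta$, for all $y$. By the injectivity of the geodesic ray transform on $L^1$ functions on a simple manifold, in the form of \cite[Lemma 5.1]{DKS}, it vanishes.

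\subsection{Proof of Proposition \ref{p:obs}}

Fix $f\in\cU$. Let $v=e^\Phi V$ and $\tilde v=e^\Phi\tilde V$ be the solutions of Lemma \ref{l:go} for the two systems, with the same amplitude $A$. Then
\begin{equation}\label{diff}
(P_0+q_{00})(V_0-\tilde V_0)=H_\tau:=(\tilde q_{00}-q_{00})\tilde V_0+\sum_k\tilde q_{0k}\tilde V_k-\sum_kq_{0k}V_k .
\end{equation}
Since $v_0-\tilde v_0$ has zero Cauchy data on $\Sigma$, integration by parts against $v^*$ gives
\[
\int_QH_\tau\,\big(A^*+O(\tau^{-1})\big)\,dx\,dt=0 .
\]
We have $H_\tau\to(\tilde q_{00}-q_{00})A$ uniformly. By \eqref{dense}, $q_{00}=\tilde q_{00}$, that is, $Xb_0=\tilde X\tilde b_0$. Now $\tau^2H_\tau$ is bounded, and by Lemma \ref{l:go} it converges pointwise to $(Yb_0-\tilde Y\tilde b_0)A$. Dominated convergence and \eqref{dense} give $Yb_0=\tilde Y\tilde b_0$. This proves (i).

Since $\norm{H_\tau}=O(\tau^{-2})$, equation \eqref{diff} and Lemma \ref{l:max}(ii) also give
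\begin{equation}\label{three}
\|V_0-\tilde V_0\|=O(\tau^{-3}).
\end{equation}
To prove (ii), take $f\in\mathcal V$ and choose $A$ with $A(t,x)=1$. Differentiating the identity in $f$, we get at $(t,x)$
\[
\pd_0F\,V_0+\sum_k\pd_kF\,V_k=\pd_0\tilde F\,\tilde V_0+\sum_k\pd_k\tilde F\,\tilde V_k .
\]
Letting $\tau\to\infty$ gives $XF=\tilde X\tilde F$. By \eqref{three}, the first terms on the two sides then differ by $O(\tau^{-3})$. Multiplying by $\tau^2$ and letting $\tau\to\infty$ gives $YF=\tilde Y\tilde F$. \qed

\subsection{Proof of Proposition \ref{p:jets}}

On $\cM$ define
\[
\beta_i=\pd_0^2b_i,\qquad \gamma_i=Y(\pd_0b_i),\qquad J(f,t,x)=(u^f,\nabla u^f,\nabla^2u^f)(t,x).
\]

\smallskip
\textbf{Step 1. The set $\cM_*$.}
Fix $k\geq1$. The functions $\beta_k$ and $\gamma_k$ cannot both vanish on an open subset of $\cM$. Otherwise \eqref{const} would give $Z(\pd_0b_k)=0$ there for every word $Z$, contrary to (C). The rank of $D_fJ$ is bounded and lower semicontinuous on $\cM$. It follows that the points with the following three properties form an open dense set $\cM_*$:
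\begin{itemize}
\item the rank of $D_fJ$ is constant near the point;
\item each $\beta_i$ is either nonzero at the point or identically zero near it;
\item $(\beta_k,\gamma_k)\neq(0,0)$ at the point, for each $k\geq1$.
\end{itemize}
Fix $(f,t_0,x_0)\in\cM_*$, and let $r$ be the rank of $D_fJ$ there. We argue by contradiction. Suppose that there are polynomials $\ell_0,\dots,\ell_N$ of degree at most two, not all zero, such that every solution of \eqref{lin1} satisfies
\begin{equation}\label{ell}
\ell(v):=\sum_i\big(\ell_i(\nabla)v_i\big)(t_0,x_0)=0 .
\end{equation}
Let $d_i$ be the degree of $\ell_i$, with $d_i=-\infty$ if $\ell_i=0$, and let $\ell_i^{\,\rm top}$ be its homogeneous part of highest degree.

\smallskip
\textbf{Step 2. A bilinear form of finite rank.}
Put $\mathcal B(h,h')=\ell(w)$, where $w$ solves \eqref{lin2}. We claim that $\mathcal B$ has rank at most $r$. We suppress $(t_0,x_0)$ and choose $h_1,\dots,h_r$ such that the vectors $DJ(f)h_m$ are independent. Let $DJ(f)h=0$. Since the rank is locally constant,
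\[
DJ(f+\varepsilon h')h=\sum_{m=1}^r\omega_m(\varepsilon)\,DJ(f+\varepsilon h')h_m
\]
for small $\varepsilon$, where the $\omega_m$ are smooth and $\omega_m(0)=0$. Differentiating at $\varepsilon=0$ shows that $D^2J(f)[h,h']$ lies in the range of $DJ(f)$, on which $\ell$ vanishes. Thus $\mathcal B(h,\cdot)=0$ for all $h$ in a subspace of codimension $r$. This proves the claim.

\smallskip
\textbf{Step 3. The interaction of two waves.}
Take $y,y'\in\pd\Omega_1$ and put
\[
\psi=\operatorname{dist}_{g(t)}(y,\cdot),\qquad \psi'=-\operatorname{dist}_{g(t)}(y',\cdot),\qquad \kappa=-\rho_0^{-1}\langle\nabla\psi,\nabla\psi'\rangle_a .
\]
If $y'=y$, then $\kappa=1$. We take $y'$ so close to $y$ that $\kappa>0$ on $\overline Q$. Let $s,s'>0$. Let $v$ and $v'$ be the solutions of Lemma \ref{l:go} with phases $\psi$ and $\psi'$, parameters $\tau=\lambda s$ and $\tau'=\lambda s'$, and amplitudes $A,A'$ equal to $1$ at $(t_0,x_0)$. Write $w=e^\Phi W$, where now
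\[
\Phi=\lambda^2(s^2+s'^2)t+\lambda(s\psi+s'\psi').
\]
For this weight,
\begin{equation}\label{p}
p_i=(\rho_i-\rho_0)(s^2+s'^2)+2\kappa\rho_0ss'>0,\qquad 0\leq i\leq N,
\end{equation}
and \eqref{lin2} reads
\begin{equation}\label{W}
P_iW_i=-\sum_jq_{ij}W_j-\sum_{j,l}\pd_j\pd_lb_i\,V_jV'_l .
\end{equation}
By Lemma \ref{l:max}(i), $\norm W=O(\lambda^{-2})$. By Lemma \ref{l:max}(iii), $\lambda^2W_i\to-AA'\beta_i/p_i$ locally uniformly in $Q$.

Put $m_i=2$ if $\beta_i\neq0$ at $(t_0,x_0)$, and $m_i=4$ if $\beta_i$ vanishes near that point. In the second case the term $V_0V_0'$ is absent from \eqref{W} near $(t_0,x_0)$. By Lemma \ref{l:go}, $\lambda^2$ times the right side of \eqref{W} then has a locally uniform limit, and we can apply Lemma \ref{l:max}(iii) to $\lambda^4W_i$. In both cases $\lambda^{m_i}W_i\to AA'G_i$ uniformly near $(t_0,x_0)$, where
\begin{equation}\label{G}
G_i=\begin{cases}
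-\dfrac{\beta_i}{p_i}&\text{if }m_i=2,\\[3mm]
\dfrac1{p_i}\Big[\gamma_i\Big(\dfrac1{s^2}+\dfrac1{s'^2}\Big)+\displaystyle\sum_{j\neq i}\frac{q_{ij}\beta_j}{p_j}\Big]&\text{if }m_i=4 .
\end{cases}
\end{equation}

We also need derivatives. Consider the families
\[
V_0,\quad \lambda^2V_k,\quad V_0',\quad \lambda^2V_k',\quad \lambda^2W_i,\quad \lambda^{m_i}W_i
\]
in the rescaled variables $(\lambda^2(t-t_0),\lambda(x-x_0))$. On compact sets they converge uniformly to constants. Each solves a uniformly parabolic equation whose right side is a polynomial in these families, and all coefficients have bounded derivatives. Interior $L^p$ estimates followed by Schauder estimates bound the families in $C^{1+\frac\alpha2,2+\alpha}$ on compact sets. Hence their first and second derivatives in the rescaled space variable tend to zero.

From now on all coefficients are evaluated at $(t_0,x_0)$, and we put $\xi=\nabla\psi$ and $\xi'=\nabla\psi'$. We have shown that
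\begin{equation}\label{asym}
e^{-\Phi}\ell_i(\nabla)w_i=\lambda^{d_i-m_i}\big(\ell_i^{\,\rm top}(s\xi+s'\xi')\,G_i(s,s')+o(1)\big).
\end{equation}
Similarly, after division by its exponential factor, $\ell_0(\nabla)v_0$ is equal to $\tau^{d_0}(\ell_0^{\,\rm top}(\xi)+o(1))$, while $\ell_k(\nabla)v_k$ is $O(\tau^{d_k-2})$. The direction of $\xi$ is arbitrary, so \eqref{ell} forces
\begin{equation}\label{d0}
d_0\leq d-2,\qquad\text{where }d:=\max_{k\geq1}d_k\geq0 .
\end{equation}

\smallskip
\textbf{Step 4. A pole.}
Let $D=\max_{k\geq1}(d_k-m_k)$ and $I=\{i\geq0:d_i-m_i=D\}$. Since $D\geq d-4$, it follows from \eqref{d0} that $d_0-m_0\leq D$, and that $0\in I$ is possible only if $m_0=2$. By \eqref{asym},
\begin{equation}\label{lim}
\lambda^{-D}e^{-\Phi}\ell(w)\longrightarrow G(s,s'):=\sum_{i\in I}\ell_i^{\,\rm top}(s\xi+s'\xi')\,G_i(s,s').
\end{equation}
The function $G$ is rational and homogeneous.

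Among the indices $k\geq1$ in $I$, choose one for which $m_k$ is largest. Let $z\in\mathbb C$ be a zero of $p_k(\cdot,1)$. By \eqref{p},
\[
z+\frac1z=-\frac{2\kappa\rho_0}{\rho_k-\rho_0},\qquad p_j(z,1)=2\kappa\rho_0z\,\frac{\rho_k-\rho_j}{\rho_k-\rho_0}.
\]
In particular $z\neq0,1$, and $p_j(z,1)\neq0$ for $j\neq k$. The functions $G_i$ with $i\in I\setminus\{k\}$ are regular at $(z,1)$. Indeed, if $m_k=4$, then $\beta_k=0$, and $1/p_k$ does not occur in them. If $m_k=2$, then $m_i=2$ for all $i\in I$, and the same is true.

We now choose $y,y'$ so that the term with $i=k$ has a pole at $(z,1)$. First fix $y$ with $\ell_k^{\,\rm top}(\xi)\neq0$. For $y'=y$ we have
\[
\ell_k^{\,\rm top}(z\xi+\xi')=(z-1)^{d_k}\ell_k^{\,\rm top}(\xi)\neq0,
\]
and the left side remains nonzero for $y'$ near $y$. If $m_k=2$, this suffices. If $m_k=4$, then $\gamma_k\neq0$, and the value at $(z,1)$ of the bracket in \eqref{G} is
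\[
\frac1z\Big(-\frac{2\kappa\rho_0\gamma_k}{\rho_k-\rho_0}+\frac{\rho_k-\rho_0}{2\kappa\rho_0}\sum_{j\neq k}\frac{q_{kj}\beta_j}{\rho_k-\rho_j}\Big).
\]
This vanishes for at most one $\kappa>0$. Since $n\geq2$, the number $\kappa$ takes all values in an interval $(1-\varepsilon,1]$ as $y'$ varies near $y$. We can therefore avoid the exceptional value.

With this choice, $G(\cdot,s')$ has a pole at $zs'$ for each $s'>0$. A finite-dimensional space of rational functions has only finitely many poles in all. Hence the functions $G(\cdot,s')$, $s'>0$, span a space of infinite dimension.

On the other hand, $e^\Phi$ is the product of a function of $s$ and a function of $s'$. By Step 2, every $(r+1)\times(r+1)$ matrix formed by the values of the left side of \eqref{lim} at pairs $(s_m,s'_{m'})$ is singular. The same is then true of $G$, so the functions $G(\cdot,s')$ span a space of dimension at most $r$. This contradiction completes the proof. \qed

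\section{Proof of Theorem \ref{t2}}\label{s:t2}

In this section norms are in $L^2$, and $\rho$ is a constant positive diagonal matrix. The following Carleman estimate is proved in Appendix \ref{s:app}.

\begin{lem}\label{l:car}
Let $Q'=(t_1,t_2)\times\Omega'$ be a bounded cylinder with $\pd\Omega'$ smooth. Let $\theta\in C^\infty([t_1,t_2])$, and let $q$ be a bounded matrix function on $Q'$. For a unit vector $\omega$, put $\Phi=\tau\omega\cdot x+\tau^2\theta(t)$. There are $C$ and $\tau_0$, independent of $\omega$, such that
\[
\tau\norm{e^\Phi w}\leq C\norm{e^\Phi(\pm\rho\,\pd_t-\Delta+q)w},\qquad\tau\geq\tau_0,
\]
for all $w\in C^\infty(\overline{Q'};\mathbb C^{N+1})$ that vanish near $t_1$ and $t_2$ and have zero Cauchy data on the lateral boundary.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $f\in\cU$ and put $L=\rho\,\pd_t-\Delta+q$ and $\tilde L=\rho\,\pd_t-\Delta+\tilde q$. The linearized DN maps agree. Integration by parts therefore gives
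\begin{equation}\label{ident}
\int_Qv^*\cdot(q-\tilde q)\tilde v\,dx\,dt=0
\end{equation}
for all smooth complex solutions of $\tilde L\tilde v=0$ and $L^tv^*=0$ that vanish near $t=0$ and near $t=T$, respectively.

\smallskip
\textbf{Step 1. Complex exponential solutions.}
Extend $q$ and $\tilde q$ smoothly to a cylinder $Q'\supset\overline Q$. Let $\chi\in C_0^\infty(0,T)$. Choose $\theta\leq0$ with $\theta=0$ on the support of $\chi$ and $\theta=-1$ outside $(\varepsilon,T-\varepsilon)$, for some $\varepsilon>0$. Fix $j$, and let $\zeta=\tau\omega+\mathrm i\xi$ with $|\xi|=\tau$. Define $\sigma\in\R$ by $\rho_j\sigma=2\tau\omega\cdot\xi$, so that $\zeta\cdot\zeta=\mathrm i\rho_j\sigma$. The function
\[
U=\chi(t)e^{\mathrm i\sigma t+\zeta\cdot x}e_j
\]
then satisfies $|e^{-\Phi}\tilde LU|\leq C$. By Lemma \ref{l:car} for $\tilde L^t$ and the Hahn--Banach theorem, there is $R$ with $\tilde L(U+R)=0$ in $Q'$ and $\norm{e^{-\Phi}R}\leq C\tau^{-1}$. By interior regularity, $R$ is smooth on $\overline Q$.

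On $(0,\varepsilon)\times\Omega$ we have $U=0$, and the norm of $R$ there is $O(e^{-\tau^2+C\tau})$. Let $\chi_0(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\geq\varepsilon$. Solve $\tilde LR'=-\rho\chi_0'R$ in $Q$ with zero initial and Dirichlet data. The energy estimate gives $\norm{R'}=O(e^{-\tau^2+C\tau})$. Hence $\tilde v=\chi_0(U+R)+R'$ solves $\tilde L\tilde v=0$, vanishes near $t=0$, and has the form
\[
\tilde v=e^{\mathrm i\sigma t+\zeta\cdot x}\big(\chi e_j+O_{L^2}(\tau^{-1})\big).
\]
Similarly, if $\zeta'=\tau\omega+\mathrm i\xi'$ with $|\xi'|=\tau$ and $\rho_i\sigma=2\tau\omega\cdot\xi'$, there is a solution of $L^tv^*=0$ that vanishes near $t=T$ and has the form
\[
v^*=e^{-\mathrm i\sigma t-\zeta'\cdot x}\big(\chi e_i+O_{L^2}(\tau^{-1})\big).
\]

\smallskip
\textbf{Step 2. Conclusion.}
Fix $i,j$ and $\eta\in\R^n$. Since $n\geq2$, for large $\tau$ there are $\xi,\xi'$ of length $\tau$ with $\xi-\xi'=\eta$. There is also a unit vector $\omega$ orthogonal to $\xi/\rho_j-\xi'/\rho_i$. The two conditions on $\sigma$ are then compatible. Letting $\tau\to\infty$ in \eqref{ident} gives
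\[
\int_Q\chi^2e^{\mathrm i\eta\cdot x}(q_{ij}-\tilde q_{ij})\,dx\,dt=0 .
\]
Thus $q=\tilde q$ for every $f\in\cU$, and so $D_fu^f=D_f\tilde u^f$. Therefore $\varphi=\tilde u^f-u^f$ does not depend on $f$. It has zero Cauchy data on $\Sigma$, and \eqref{concl} follows.

It remains to show that $\cR$ is open. For this it suffices that $h\mapsto v(t_0,x_0)$ be onto for each $(t_0,x_0)\in Q$. Suppose that $\ell\cdot v(t_0,x_0)=0$ for all $h$. Let $w$ solve $L^tw=0$ for $t<t_0$, with zero Dirichlet data and $\rho w(t_0)=\ell\delta_{x_0}$. By duality, $\pd_\nu w=0$ on $(0,t_0)\times\pd\Omega$. Let $\chi_1\in C_0^\infty(0,t_0)$ be equal to $1$ near a given compact interval. Apply Lemma \ref{l:car} to $\chi_1w$, with $\theta=0$ on that interval and $\theta=-1$ on the support of $\chi_1'$. Letting $\tau\to\infty$, we find that $w=0$ for $0<t<t_0$. Hence $\ell=0$.
\end{proof}

\section{Nondegeneracy and breaking the gauge class}\label{s:break}

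\begin{proof}[Proof of Proposition \ref{p:generic}]
(i) By compactness, finitely many words suffice to verify (O) and (C), which gives openness. For density we use only the words $X^m$. The entries of the matrix $(\pd_j\pd_0^mb_0)$, where $0\leq j\leq N$ and $1\leq m\leq M$, are independent coordinates on the space of jets of $b$. This matrix has rank at most $N$ on an algebraic set of codimension $M-N$. For each $k$, the equations $\pd_0^mb_k=0$, $2\leq m\leq M$, define a set of codimension $M-1$. For large $M$ these codimensions exceed $n+N+2$, which is the dimension of $\overline Q\times\R^{N+1}$. By Thom's jet transversality theorem, the laws whose jets avoid these sets are dense.

(ii) Put $\eta_k=K_{k0}/(\rho_k-\rho_0)$, so that $Y=\sum_k\eta_k\mu_k\pd_k$. For $m\geq1$,
\[
Xb_0=r_0+2K_{00}\mu_0+\sum_kK_{0k}\mu_k,\qquad Y^mXb_0=\sum_kK_{0k}\eta_k^m\mu_k .
\]
By Vandermonde's formula, the gradients of $Y^mXb_0$, $1\leq m\leq N$, span the hidden directions. Since $K_{00}\neq0$, (O) follows. Condition (C) holds because $Y\pd_0b_k=K_{k0}\eta_k\mu_k\neq0$.

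(iii) For \eqref{auto}, up to nonzero factors and terms independent of $\mu$, we have
\[
Xb_0=\mu_1^2,\qquad Yb_0=\mu_1^2(2K_0\mu_0\mu_1+r),\qquad Y\pd_0b_1=\mu_1^3 .
\]
The gradients of the first two functions are independent when $\mu_1\neq0$. For the Gierer--Meinhardt law, up to nonzero factors,
\[
Yb_0=\mu_1^3\mu_0^{-2},\qquad XYb_0=\mu_1^3\mu_0^{-3},\qquad X\pd_0b_1=\mu_1^2\mu_0^{-3}.
\]
These give (O) and (C) when $\mu_0,\mu_1>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Each hidden species solves a scalar linear equation with bounded potential, nonnegative source and positive initial value. It is therefore positive. By Proposition \ref{p:generic}, both systems are nondegenerate on their reachable sets. Theorem \ref{t1} gives $\tilde N=N$, $\tilde\rho=\rho$ and the identity of polynomials
\begin{equation}\label{poly}
c_ib_i(\mu)=\tilde b_i(c\mu+\varphi)+\rho_ic_i'\mu_i+\rho_i\pd_t\varphi_i+\cA\varphi_i,\qquad c_0=1 .
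\end{equation}

In case \eqref{LV}, the quadratic terms give $K_{ij}=c_j\tilde K_{ij}$. For $j\neq i$, the coefficient of $\mu_j$ gives $K_{ij}\varphi_i=0$. Since $K_{k0}$ and $K_{0k}$ are nonzero, $\varphi=0$. If $K_{0k}=\tilde K_{0k}$ at $x_*$, then $c_k=1$.

In case \eqref{auto}, we use \eqref{poly} with $i=0$. The cubic term gives $K_0=c_1^2\tilde K_0$. The coefficients of $\mu_1^2$ and $\mu_0\mu_1$ give $\varphi_0=0$ and $\varphi_1=0$. Then $\tilde u_1=c_1u_1$, so $c_1>0$. If $K_0=\tilde K_0$ at $x_*$, then $c_1=1$.

In both cases, once $c=\mathrm{Id}$, we obtain $b=\tilde b$ and $u^f=\tilde u^f$. In particular $u^{\rm in}=\tilde u^{\rm in}$.
\end{proof}

\appendix

\section{Carleman estimate}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:car}]
It suffices to treat one component with $q=0$, since the terms of order zero are then absorbed for large $\tau$. Let $\varrho=\pm\rho_i$. Put $\Psi=\Phi+M|x|^2/2$ and $W=e^\Psi w$, where $M>0$ is chosen below. Then $e^\Psi(\varrho\,\pd_t-\Delta)e^{-\Psi}=\mathsf S+\mathsf A$, where
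\[
\mathsf S=-\Delta-|\tau\omega+Mx|^2-\varrho\tau^2\theta',\qquad \mathsf A=\varrho\,\pd_t+2(\tau\omega+Mx)\cdot\nabla+nM .
\]
The operator $\mathsf S$ is symmetric, $\mathsf A$ is antisymmetric, and
\[
[\mathsf S,\mathsf A]=-4M\Delta+4M|\tau\omega+Mx|^2+\varrho^2\tau^2\theta'' .
\]
There are no boundary terms, because $W$ has zero Cauchy data and vanishes near $t_1$ and $t_2$. Therefore
\[
\norm{(\mathsf S+\mathsf A)W}^2\geq\int_{Q'}\big(4M|\tau\omega+Mx|^2+\varrho^2\tau^2\theta''\big)|W|^2\,dx\,dt .
\]
Choose $M=1+\varrho^2\sup|\theta''|$. For large $\tau$, uniformly in $\omega$, the right side is at least $\tau^2\norm W^2$. Since $\Psi-\Phi$ is bounded independently of $\tau$, the lemma follows.
\end{proof}

\end{document}
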